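\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\na}{\mathrm{na}}
\newcommand{\CY}{\phi^{\mathrm{NACY}}}
\newcommand{\nm}{\|\cdot\|}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\dist}{dist}

\newtheorem{Theorem}{Theorem}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
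\newtheorem{Rem}[Thm]{Remark}
\newtheorem*{Rem*}{Remark}
\numberwithin{equation}{subsection}

\title[NA balanced metrics via linear algebra]{Non-Archimedean balanced metrics on totally degenerate abelian varieties via linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Chow norm, non-Archimedean balanced metrics, theta functions}
\subjclass[2020]{Primary 14K25; Secondary 14G22, 32P05}

\begin{document}

\begin{abstract}
Goto showed that theta functions define non-Archimedean balanced metrics on a polarized totally degenerate abelian variety over $\C((t))$, and that these metrics tend to the non-Archimedean Calabi--Yau metric with error $O(k^{-2})$. We give a short proof that uses neither geometric invariant theory nor the structure theory of theta groups. The Chow norm is minimized directly, by a singular value decomposition over the completed field of Puiseux series. We also record the exact value of the error.
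\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $(X,L)$ be a polarized totally degenerate abelian variety of dimension $d$ over $K:=\C((t))$, where $|t|=e^{-1}$. The skeleton of the Berkovich space $X^\na$ is a real torus. Up to an additive constant, exactly one continuous plurisubharmonic metric on $L^\na$ has Monge--Amp\`ere measure equal to the Haar measure of mass $(L^d)$ on this torus; see \cite{Gub10,Liu11,BFJ15}. This is the \emph{non-Archimedean Calabi--Yau metric} (\emph{NACY metric} for short), denoted by $\CY$.

Over $\C$, Donaldson \cite{Don01} approximated Calabi--Yau metrics by balanced metrics, and Zhang \cite{Zha96} had characterized the latter as the Fubini--Study metrics that minimize the norm of the Chow form. The same minimization problem makes sense over a non-Archimedean field, where Fang \cite{Fan22} calls its solutions \emph{critical metrics}. Goto \cite{Got26} calls a Fubini--Study metric over $K$ \emph{non-Archimedean balanced} (\emph{NA balanced}) if it is algebraic and becomes critical over the completed algebraic closure; see Definition~\ref{df:balanced}. He proved the analogue of Donaldson's theorem for $(X,L)$. Our purpose is to give a simpler proof of this result, which consists of the following two statements (\cite[Theorems 1 and 2]{Got26}).

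\begin{Theorem}[= Theorem~\ref{th:balanced}]\label{th:1}
For every $k\geq 3$, the metric $\phi_k$ on $L^\na$ defined by theta functions in \eqref{eq:phik} is NA balanced at level $k$.
\end{Theorem}

\begin{Rem*}
The proof in \cite{Got26} identifies the space of theta functions with a Schr\"odinger representation, using Mumford's theory \cite{Mum66}. Kempf's instability theory \cite{Kem78} then shows that the reduction of the Chow point is polystable. Finally, Maculan's non-Archimedean Kempf--Ness theorem \cite{Mac17}, which rests on Seshadri's invariant theory over a base ring, turns this into minimality of the Chow norm.

We need none of these three theories. Complex conjugation acts on the coefficients of a Puiseux series, and the square of a maximum norm is the absolute value of a Hermitian form for this conjugation. One trace identity for this form gives the required inequality (Proposition~\ref{pr:minimal}). The only information needed about theta functions is the valuation of their Fourier coefficients.
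\end{Rem*}

\begin{Theorem}[= Theorem~\ref{th:convergence}]\label{th:2}
With $\CY$ normalized by \eqref{eq:u}, the metrics $\phi_k$ converge uniformly to $\CY$ with error $O(k^{-2})$. More precisely, for every $k\geq3$,
$$\sup_{X^\na}|\CY-\phi_k|=\frac{\rho^2}{2k^2},$$
where $\rho$ is the covering radius of the Euclidean lattice $(M,B)$ attached to $(X,L)$ in \S\ref{ss:av}.
\end{Theorem}

\begin{Rem*}
The idea behind Theorem~\ref{th:2}, that strict convexity prevents cancellation in a theta series, is Goto's \cite[Lemma 3.3.1]{Got26}. We shorten the calculation by completing the square at the start. Related piecewise linear approximations appear in \cite[\S3]{Liu11} and \cite[Theorem 2.2]{WZ17}. We do not revisit the applications to hybrid spaces in \cite[\S4]{Got26}.
\end{Rem*}

The ingredients of Proposition~\ref{pr:minimal} also have precedents. Deducing stability from an irreducible group of symmetries goes back to Kempf \cite{Kem78}. For abelian varieties, this symmetry was applied to heights by Bost \cite{Bos96}, to degenerations by Nakamura \cite{Nak99}, and to complex balanced embeddings in \cite{WZ17} and the works cited there. Our trace identity is the vanishing of the moment map, and the way we use it is modelled on the easy half of the complex Kempf--Ness theorem \cite{KN79}; compare the uniform marginal criterion for tensors in \cite{BI17}. The passage from symmetric spaces over a non-Archimedean real closed field to buildings is known from \cite{KT02}; see also \cite{App26}. Our contribution is to combine these ideas into a direct proof of criticality.

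\subsection*{Structure of the paper}
\begin{itemize}
\item \S\ref{sc:prelim} contains the definitions and the standard facts that we quote: Chow forms, density of rigid points, uniformization, very ampleness of $kL$ for $k\ge3$, and the formula for $\CY$. All of them are also inputs of \cite{Got26}.
\item In \S\ref{sc:main} we prove the minimality criterion, and then Theorems~\ref{th:1} and~\ref{th:2}.
\end{itemize}

\subsection*{Notation and conventions}
\begin{enumerate}[label=(\roman*)]
\item $F$ is the completed algebraic closure of $K$. Its elements are the series $\sum_{r\in\Q}c_rt^r$ with $c_r\in\C$ that have only finitely many nonzero terms below any given exponent \cite[Example 1.1]{BE21}.
\item We put $\val:=-\log|\cdot|\colon F^\times\to\Q$, and $F^\circ$ is the valuation ring. Taking the constant term is a ring homomorphism $F^\circ\to\C$, written $x\mapsto\tilde x$. The usual absolute value on $\C$ is $|\cdot|_\infty$.
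\item Line bundles and metrics are written additively, and $\PP(E)$ is the space of lines in $E$.
\end{enumerate}

\section{Preliminaries}\label{sc:prelim}

\subsection{Norms and Fubini--Study metrics}\label{ss:FS}
A basis $e_1,\dots,e_N$ of a normed $F$-vector space is \emph{orthonormal} if $\|\sum x_ie_i\|=\max|x_i|$ for all $x_i\in F$. A norm that has such a basis is \emph{strictly Cartesian}. It induces norms on duals, tensor powers and symmetric powers, for which the dual basis, the tensors $e_{i_1}\otimes\dots\otimes e_{i_D}$ and the monomials are orthonormal. These norms do not depend on the orthonormal basis, because any two such bases differ by an element of $\GL_N(F^\circ)$.

Suppose that $kL$ is very ample. A basis $\{s_i\}$ of $H^0(X,kL)$ and real numbers $r_i$ determine the \emph{Fubini--Study metric at level $k$}
$$\frac1k\max_i\bigl(\log|s_i|-r_i\bigr)$$
on $L^\na$. It is \emph{algebraic} if, over some finite extension of $K$, it can be written in this form with all $r_i=0$. It is then induced by the relatively very ample bundle $\mathcal O(1)$ on the closure of $X$ in projective space over the valuation ring. If all $r_i$ are rational, the basis $\{t^{r_i}s_i\}$ shows that the metric is algebraic.

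\subsection{Critical and balanced metrics}\label{ss:critical}
Put $V:=H^0(X_F,kL_F)$, and let $\delta$ be the degree of $X_F\subset\PP(V^\vee)$. The \emph{Chow form}
$$R_X\in W:=(\Sym^\delta V^\vee)^{\otimes(d+1)}$$
is the equation of the set of $(d+1)$-tuples of hyperplanes having a common point on $X_F$. It is unique up to a scalar. Hence any linear automorphism of $V^\vee$ that preserves $X_F$ preserves the line $FR_X$. A strictly Cartesian norm on $V$ induces the \emph{Chow norm} on $W$.

\begin{Def}[{\cite{Fan22}, \cite[Definition 3.1.1]{Got26}}]\label{df:balanced}
Let $\{s_i\}$ be an orthonormal basis for a norm on $V$. The metric $\frac1k\max_i\log|s_i|$ on $L_F^\na$ is \emph{critical at level $k$} if the function $g\mapsto\|gR_X\|$ on $\SL(V)^\na$ is minimal at the identity. An algebraic Fubini--Study metric at level $k$ on $L^\na$ is \emph{NA balanced at level $k$} if its base change to $F$ is critical at level $k$.
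\end{Def}

\begin{Rem}\label{rm:tensor}
The function $g\mapsto\|gR_X\|$ is continuous, and the $F$-points are dense in $\SL(V)^\na$ by \cite[Proposition 2.1.15]{Ber90}. It is therefore enough to test minimality on $F$-points. Moreover, symmetrization embeds $W$ equivariantly in $(V^\vee)^{\otimes D}$, where $D:=\delta(d+1)$. This embedding is an isometry: distinct monomials go to tensors with disjoint supports, and their nonzero coefficients are integers, which have absolute value $1$ in $F$. So we may regard $R_X$ as an element of $(V^\vee)^{\otimes D}$.
\end{Rem}

\subsection{Uniformization and the NACY metric}\label{ss:av}
We use the following description of $(X,L)$; see \cite[Chapter 6]{FvdP}. There is a torus $T=\Spec K[M]$, with characters $z^m$ for $m\in M\simeq\Z^d$, and a lattice $\beta\colon\Lambda\hookrightarrow T(K)$, such that $X^\na=T^\na/\beta(\Lambda)$. Put $b(\lambda,m):=z^m(\beta(\lambda))$. The pullback of $L$ to $T^\na$ is trivial, with factor of automorphy $a(\lambda)z^{\Phi\lambda}$. Here $\Phi\colon\Lambda\to M$ is an injective homomorphism with finite cokernel, and $a\colon\Lambda\to K^\times$ satisfies
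\begin{equation}\label{eq:cocycle}
a(\lambda+\lambda')=a(\lambda)\,a(\lambda')\,b(\lambda,\Phi\lambda').
\end{equation}
Thus the sections of $kL$, over $K$ or over $F$, are the everywhere convergent Laurent series fixed by the action of $\Lambda$ given by
\begin{equation}\label{eq:tau}
(\tau_\lambda f)(z):=a(\lambda)^kz^{k\Phi\lambda}f(\beta(\lambda)z).
\end{equation}
Likewise, continuous metrics on $L^\na$ are the continuous functions $\phi$ on $T^\na$ such that
\begin{equation}\label{eq:metric}
\phi(x)-\phi(\beta(\lambda)x)=\log|a(\lambda)z^{\Phi\lambda}(x)|\qquad(\lambda\in\Lambda).
\end{equation}
For $k\geq3$ the bundle $kL$ is very ample \cite[\S17]{Mum70}.

Define a bilinear form $B$ on $M_\R$ by $B(\Phi\lambda,m)=\val b(\lambda,m)$. It is symmetric by \eqref{eq:cocycle}, and positive definite because $L$ is ample. We write $|m|_B^2:=B(m,m)$. By \eqref{eq:cocycle} again, $\val a(\lambda)-\frac12|\Phi\lambda|_B^2$ is additive in $\lambda$. Hence there is a unique linear form $\ell$ on $M_\R$ such that
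$$A(m):=\tfrac12|m|_B^2+\ell(m)\qquad\text{satisfies}\qquad A(\Phi\lambda)=\val a(\lambda).$$
The function $A$ takes rational values on $M_\Q$, and
\begin{equation}\label{eq:quadratic}
A(m+n)=A(m)+A(n)+B(m,n).
\end{equation}

Let $\trop\colon T^\na\to\Hom(M,\R)$ be the surjection defined by $\langle m,\trop x\rangle=-\log|z^m(x)|$. Define $u(x)\in M_\R$ and $\CY(x)\in\R$ by
\begin{equation}\label{eq:u}
B(u(x),m)=-\langle m,\trop x\rangle-\ell(m)\quad(m\in M_\R),\qquad \CY(x):=\tfrac12|u(x)|_B^2 .
\end{equation}
The map $u\colon T^\na\to M_\R$ is surjective. We use the same notation on $T_F^\na$. Completing the square gives
\begin{equation}\label{eq:square}
-\langle m,\trop x\rangle-A(m)=\CY(x)-\tfrac12|m-u(x)|_B^2\qquad(m\in M_\R).
\end{equation}
Since $u(\beta(\lambda)x)=u(x)-\Phi\lambda$, the case $m=\Phi\lambda$ of \eqref{eq:square} says that $\CY$ satisfies \eqref{eq:metric}.

The name $\CY$ is justified by the following known fact. \emph{A metric on $L^\na$ given by a quadratic polynomial in $\trop x$ is, up to a constant, the canonical metric of $L$, and its Monge--Amp\`ere measure is the Haar measure of mass $(L^d)$ on the skeleton.} See \cite[Corollary 7.3]{Gub10} for the measure, and \cite[\S3 and Theorem 4.3]{Liu11} and \cite[\S4]{GS23} for the description in terms of $\trop$.

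\section{Balanced metrics on totally degenerate abelian varieties}\label{sc:main}

\subsection{A criterion for minimality}

\begin{Prop}\label{pr:minimal}
Let $E$ be a finite-dimensional $F$-vector space with a strictly Cartesian norm. Let $G$ be a finite group of linear isometries of $E$ such that every endomorphism commuting with $G$ is a scalar. If a nonzero tensor $R\in E^{\otimes D}$ spans a $G$-stable line, then
$$\|gR\|\geq\|R\|\qquad\text{for all }g\in\SL(E)(F).$$
\end{Prop}

\begin{proof}
We may assume that $\|R\|=1$.

\emph{Step 1: a Hermitian form.}
Let $x\mapsto\bar x$ be the isometric automorphism of $F$ that conjugates every coefficient. Call a nonzero element of $F$ \emph{positive} if its coefficients are real and its coefficient of lowest order is positive. For $x\neq0$, the element $x\bar x$ is positive. If $p$ and $q$ are positive, then so is $p+q$, and $|p+q|=\max(|p|,|q|)$. By the binomial series, a positive element has a positive square root.

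Using coordinates in an orthonormal basis of $E$, define
$$(\xi,\eta):=\sum_{h\in G}\sum_i(h\xi)_i\,\overline{(h\eta)_i}\ \in F.$$
This is a $G$-invariant Hermitian form. For $\xi\ne0$, the element $(\xi,\xi)$ is positive and $|(\xi,\xi)|=\|\xi\|^2$. In particular, $\xi$ can be rescaled so that $(\xi,\xi)=1$. Call a basis $\{e_i\}$ \emph{unitary} if $(e_i,e_j)=\delta_{ij}$. Every unitary basis is orthonormal for $\nm$, because
$$\Bigl\|\sum x_ie_i\Bigr\|^2=\Bigl|\sum x_i\bar x_i\Bigr|=\max|x_i|^2 .$$

\emph{Step 2: a trace identity.}
Give $E^{\otimes D}$ the product Hermitian form, and consider the linear functional
$$\omega(H):=\sum_{j=1}^D\bigl(H^{(j)}R,R\bigr),\qquad H\in\End(E),$$
where $H^{(j)}$ is $H$ acting on the $j$-th factor. Each $h\in G$ preserves the form and multiplies $R$ by a root of unity $\zeta\in\C$. Since $\zeta\bar\zeta=1$, we get $\omega(h^{-1}Hh)=\omega(H)$. If we write $\omega(H)=\tr(CH)$, this means that $C$ commutes with $G$. So $C$ is a scalar, and
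\begin{equation}\label{eq:trace}
\omega(H)=0\qquad\text{whenever }\tr H=0 .
\end{equation}

\emph{Step 3: singular values.}
Let $g^\dagger$ be the adjoint of $g$. The self-adjoint operator $g^\dagger g$ has a unitary basis $\{e_i\}$ of eigenvectors. Indeed, it has an eigenvector because $F$ is algebraically closed; rescale this vector and continue in its orthogonal complement. The vectors $ge_i$ are then pairwise orthogonal, so $ge_i=\alpha_if_i$ with $\alpha_i\in F^\times$ and $\{f_i\}$ unitary. Put $w_i:=\log|\alpha_i|\in\Q$. Both bases are orthonormal, so $\sum_iw_i=\log|\det g|=0$.

For $I=(i_1,\dots,i_D)$ put $e_I:=e_{i_1}\otimes\dots\otimes e_{i_D}$ and $w_I:=w_{i_1}+\dots+w_{i_D}$. Writing $R=\sum_Ir_Ie_I$, we have
$$\max_I|r_I|=1,\qquad \|gR\|=\max_I|r_I|\exp(w_I).$$
Apply \eqref{eq:trace} to the operator $He_i:=w_ie_i$, viewing $w_i\in\Q$ as an element of $F$. We obtain $\sum_Iw_Ir_I\bar r_I=0$, and the constant term of this identity is
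$$\sum_Iw_I\,|\tilde r_I|_\infty^2=0 .$$
Not all $\tilde r_I$ vanish, so there is an $I$ with $\tilde r_I\neq0$ and $w_I\geq0$. For this $I$ we have $|r_I|=1$, and therefore $\|gR\|\geq1$.
\end{proof}

\subsection{Theta functions and their symmetries}
Fix $k\geq3$ and put $Q:=M/k\Phi(\Lambda)$. For each coset $\mu\in Q$ choose $m_\mu\in\mu$, and set
$$\theta_\mu:=\sum_{\lambda\in\Lambda}\tau_\lambda(z^{m_\mu})=\sum_{\lambda\in\Lambda}a(\lambda)^kb(\lambda,m_\mu)z^{m_\mu+k\Phi\lambda},
\qquad \vartheta_\mu:=t^{kA(m_\mu/k)}\theta_\mu .$$
Define $c\colon M\to F^\times$ by $\vartheta_\mu=\sum_{m\in\mu}c(m)z^m$. For $m=m_\mu+k\Phi\lambda$, formula \eqref{eq:quadratic} gives
\begin{equation}\label{eq:valc}
\val c(m)=kA(m_\mu/k)+kA(\Phi\lambda)+B(\Phi\lambda,m_\mu)=kA(m/k).
\end{equation}
Applying \eqref{eq:square} to $m/k$, we find
\begin{equation}\label{eq:gauss}
\frac1k\log|c(m)z^m(x)|=\CY(x)-\frac{|m-ku(x)|_B^2}{2k^2}\qquad(m\in M,\ x\in T_F^\na).
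\end{equation}
So the series converge everywhere, and they are $\Lambda$-invariant by construction. By \eqref{eq:tau}, an invariant Laurent series is determined by its coefficients at the $m_\mu$. Hence $\{\theta_\mu\}$ is a basis of $H^0(X,kL)$, and $\{\vartheta_\mu\}$ is a basis of $V$. We give $V$ the norm for which $\{\vartheta_\mu\}$ is orthonormal.

\begin{Lem}\label{lm:group}
There is a finite group $G$ of linear isometries of $V$ that preserves $X_F\subset\PP(V^\vee)$ and commutes with no endomorphisms other than the scalars.
\end{Lem}

\begin{proof}
For $n\in M$ and $y\in T(F)=\Hom(M,F^\times)$, put $(\sigma_{n,y}f)(z):=z^nf(yz)$. Then
$$\sigma_{n,y}\,\sigma_{n',y'}=y(n')\,\sigma_{n+n',yy'},\qquad \tau_\lambda=a(\lambda)^k\sigma_{k\Phi\lambda,\beta(\lambda)} .$$
Hence $\sigma_{n,y}$ commutes with all $\tau_\lambda$ exactly when $(n,y)$ lies in the group
$$\Gamma:=\{(n,y)\mid y(k\Phi\lambda)=b(\lambda,n)\text{ for all }\lambda\in\Lambda\}.$$
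Such a $\sigma_{n,y}$ acts on $V$. Its transpose sends evaluation at $x\in T(F)$ to a nonzero multiple of evaluation at $yx$, and so preserves $X_F$.

The projection $\Gamma\to M$ is surjective because $F^\times$ is divisible, and its kernel is $\Hom(Q,F^\times)$. The pairs $(k\Phi\lambda,\beta(\lambda))$ therefore form a subgroup of finite index in $\Gamma$, and they act on $V$ by scalars. It follows that
$$G:=\{\kappa\,\sigma_{n,y}|_V\mid \kappa\in F^\times,\ (n,y)\in\Gamma\}\cap\SL(V)(F)$$
is a finite group. It contains a scalar multiple of $\sigma_{n,y}|_V$ for every $(n,y)\in\Gamma$.

For $(n,y)\in\Gamma$, the section $\sigma_{n,y}\vartheta_\mu$ involves only exponents in $\mu+n$. Thus
$$\sigma_{n,y}\vartheta_\mu=\frac{c(m)\,y(m)}{c(m+n)}\,\vartheta_{\mu+n}\qquad(m\in\mu).$$
We have $\val y(m)=B(m,n)/k$, since both sides are additive in $m$ and agree on $k\Phi(\Lambda)$. By \eqref{eq:valc} and \eqref{eq:quadratic}, the displayed coefficient has valuation $-kA(n/k)$, which is independent of $\mu$. So each element of $G$ is a monomial matrix whose nonzero entries have a common absolute value. Its determinant is $1$, so this absolute value is $1$, and the element is an isometry.

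Finally, $\sigma_{0,\chi}\vartheta_\mu=\chi(\mu)\vartheta_\mu$ for $\chi\in\Hom(Q,F^\times)$. Characters separate the points of $Q$, so an endomorphism commuting with $G$ is diagonal. It is a scalar because $G$ permutes the lines $F\vartheta_\mu$ transitively.
\end{proof}

\begin{Thm}\label{th:balanced}
For every $k\geq3$, the metric
\begin{equation}\label{eq:phik}
\phi_k:=\frac1k\max_{\mu\in Q}\Bigl(\log|\theta_\mu|-kA\Bigl(\frac{m_\mu}{k}\Bigr)\Bigr)
\end{equation}
on $L^\na$ is NA balanced at level $k$.
\end{Thm}

\begin{proof}
This is a Fubini--Study metric over $K$, and it is algebraic because the numbers $kA(m_\mu/k)$ are rational. Its base change to $F$ is $\frac1k\max_\mu\log|\vartheta_\mu|$. The group $G$ of Lemma~\ref{lm:group} acts on $V^\vee$ by isometries, commutes there only with scalars, and preserves the line $FR_X$. By Remark~\ref{rm:tensor}, Proposition~\ref{pr:minimal} with $E=V^\vee$ and $R=R_X$ shows that the base change is critical.
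\end{proof}

\begin{Rem}
Theorem 3.2.8 of \cite{Got26} also states that the reduction of the Chow point is polystable. We have not needed this, but it follows from the same identity. Normalize $\|R_X\|=1$, and take constant terms in \eqref{eq:trace} for those $H$ whose matrix in a fixed unitary basis is complex and traceless. This shows that the squared Hermitian length on the $\SL_{\#Q}(\C)$-orbit of the reduction $\widetilde{R}_X$ is stationary at $\widetilde{R}_X$. An orbit with such a stationary point is closed \cite[Theorems 0.1 and 0.2]{KN79}.
\end{Rem}

\begin{Rem}
In \cite{Got26} the data are normalized by $a(\lambda)^2=b(\lambda,\Phi\lambda)$. Then $\ell=0$, and \eqref{eq:phik} is exactly the metric defined there. That paper also chooses a symmetric bimultiplicative form $b'$ on $M\times M$ with $b'(k\Phi\lambda,m)=b(\lambda,m)$. Our proof uses neither choice, and the second is not always possible. For example, take
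$$\Lambda=M=\Z^2,\quad \Phi=2\,\mathrm{id},\quad a(\lambda)=t^{\lambda_1^2+\lambda_2^2},\quad \bigl(b(e_i,e_j)\bigr)=\begin{pmatrix}t&1\\-1&t\end{pmatrix}.$$
Then $b'$ would have to satisfy both $b'(e_1,e_2)^{2k}=1$ and $b'(e_2,e_1)^{2k}=-1$.
\end{Rem}

\subsection{Convergence to the NACY metric}
For $p\in M_\R$ put $\dist(p,M):=\min_{m\in M}|m-p|_B$. The \emph{covering radius} $\rho$ is the maximum of this function on the compact torus $M_\R/M$.

\begin{Thm}\label{th:convergence}
For every $k\geq3$ and every $x\in T^\na$,
\begin{equation}\label{eq:exact}
\CY(x)-\phi_k(x)=\frac{\dist(ku(x),M)^2}{2k^2}.
\end{equation}
Consequently $\sup_{X^\na}|\CY-\phi_k|=\rho^2/(2k^2)$, and $\phi_k\to\CY$ uniformly.
\end{Thm}

\begin{proof}
Lift $x$ to $T_F^\na$. Let $m_0\in M$ be a lattice point nearest to $ku(x)$, and let $\mu_0\in Q$ be its coset. By \eqref{eq:gauss}, no term of any $\vartheta_\mu(x)$ has absolute value greater than $|c(m_0)z^{m_0}(x)|$.

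Every other $m\in\mu_0$ is strictly farther from $ku(x)$ than $m_0$ is. Otherwise $m_0$ and $m$ would lie on a common sphere centred at $ku(x)$. The point $m_0+(m-m_0)/k$, which belongs to $M$ and is interior to the chord joining them, would then be nearer than $m_0$.

So the term of $\vartheta_{\mu_0}(x)$ indexed by $m_0$ is strictly larger than all its other terms. The ultrametric inequality gives
$$\max_{\mu\in Q}|\vartheta_\mu(x)|=|c(m_0)z^{m_0}(x)|,$$
and \eqref{eq:exact} follows from \eqref{eq:gauss}. The value of the supremum follows because $u$ is surjective.
\end{proof}

\begin{Rem}
By \eqref{eq:square}, formula \eqref{eq:exact} says that $\phi_k(x)$ is the maximum of $-\langle m,\trop x\rangle-A(m)$ over $m\in\frac1kM$. This is the discrete Legendre dual of \cite[Lemma 3.3.1]{Got26}, with $\frac1kM$ in place of the lattice $\frac1k\Phi(\Lambda)$ written there. The two lattices coincide for a principal polarization, and the correction does not affect the rate $O(k^{-2})$.
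\end{Rem}

\end{document}
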